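# Quasitraces on minimal tensor products and amenable traces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quasitraces on exact C\*-algebras are traces by a theorem of Haagerup. For general C\*-algebras this is now known to be false, and as a consequence the minimal tensor product of two simple stably finite C\*-algebras can be infinite.

We determine the exact C\*-algebras which are responsible for this. For a unital exact C\*-algebra $A$, all quasitraces on $A\otimes B$ are traces for *every* unital C\*-algebra $B$ if and only if $A$ has no amenable tracial state. In the opposite case, tensoring with $A$ preserves the existence of quasitraces. We also show that a discrete group $\Gamma$, exact or not, is amenable if and only if tensoring with $C^*_r(\Gamma)$ preserves the existence of quasitraces.

**Contents.** 1. Introduction. 2. Quasitraces and amenable traces. 3. A splitting theorem for unitaries. 4. Creation systems. 5. Linearity of quasitraces. 6. Groups and monomial algebras.

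## 1. Introduction

A quasitrace on a C\*-algebra behaves like a tracial state, except that it is only required to be linear on commutative subalgebras. Quasitraces govern finiteness: by the work of Cuntz [Cu] and Blackadar–Handelman [BH], a simple unital C\*-algebra is stably finite exactly when it has one. Haagerup [Ha] proved that quasitraces on exact C\*-algebras are linear, and Haagerup–Thorbjørnsen [HT1] gave a second approach through random matrices. See [MR] for a survey.

In 2026 OpenAI [OA1] constructed a nonlinear quasitrace; see the exposition [Su]. Hence there are simple stably finite C\*-algebras $B$ without tracial states. Haagerup had shown that $C^*_r(\mathbb F_\infty)\otimes B$ is properly infinite whenever $B$ has no tracial state. So stable finiteness does not pass to minimal tensor products. On the other hand, it plainly survives tensoring with a UHF algebra.

This raises the problem of deciding which algebras $A$ behave like $C^*_r(\mathbb F_\infty)$ and which like a UHF algebra. The article [Su] asks for a natural class of simple unital $A$ for which $A\otimes B$ is properly, or purely, infinite for all simple unital traceless $B$. The question is worded there for $B$ without quasitraces. For such $B$ a theorem of Kirchberg applies to every infinite-dimensional simple $A$. We therefore treat the larger class of all $B$ without tracial states, which includes the new stably finite examples.

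For exact $A$ the problem has the following complete answer. Throughout, C\*-algebras are unital and $\otimes$ is the minimal tensor product.

**Theorem 1.1.** *For an exact C\*-algebra $A$ the following statements are equivalent:*

1. *$A$ has no amenable tracial state.*
2. *For every C\*-algebra $B$, every quasitrace on $A\otimes B$ is a trace.*
3. *For every C\*-algebra $B$ without tracial states, $A\otimes B$ has no quasitrace.*
4. *There is a C\*-algebra $B$ with a quasitrace such that $A\otimes B$ has no quasitrace.*

No assumption is made on $B$ in (2), so this extends Haagerup's theorem to a large class of nonexact algebras. For groups we can dispense with exactness in the other three statements.

**Theorem 1.2.** *For a discrete group $\Gamma$ and $A=C^*_r(\Gamma)$, each of the statements* (3) *and* (4) *holds if and only if $\Gamma$ is nonamenable.*

In particular, $\Gamma$ need not contain a free subgroup. For simple algebras we obtain the class asked for in [Su].

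**Corollary 1.3.** *Let $A$ be simple and exact.*

*(a) $A\otimes B$ is stably finite for every simple stably finite $B$ if and only if $A$ has an amenable tracial state.*

*(b) Suppose that $A$ is a tensor product of two infinite-dimensional C\*-algebras, for instance that $A$ is $\mathcal Z$-stable. Then $A\otimes B$ is purely infinite for every simple $B$ without tracial states if and only if $A$ has no amenable tracial state.*

Let us explain the method. Haagerup's argument uses that a free semicircular element is the sum of a creation operator and an annihilation operator. Random matrices imitate semicircular elements, but only against exact coefficients, and $B$ is not exact. We show that nonamenability allows one to split suitable random matrices over $A$ into a creation part and an annihilation part *already at finite matrix size*. This splitting is described by finitely many inequalities which do not involve $B$. They remain valid after tensoring with any $B$.

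Two limitations should be stated. For tensorially prime $A$ we obtain proper infiniteness only after passing to a matrix algebra over $A\otimes B$. Secondly, exactness cannot be dropped from (1) ⇒ (2), as one sees by taking for $A$ an algebra with a quasitrace but no tracial state, and $B=\mathbb C$. We leave the following question open.

**Problem 1.4.** Does (1) ⇒ (3) hold for all nonexact $A$?

The paper is organized as follows. Section 2 collects the results we quote and proves (4) ⇒ (1) for arbitrary $A$. In Section 3 we split unitaries into a part with small row norm and a part with small column norm. Section 4 turns this into the splitting of random matrices described above. Theorem 1.1 and Corollary 1.3 are proved in Section 5. Section 6 contains a different, combinatorial construction, which gives Theorem 1.2.

## 2. Quasitraces and amenable traces

### 2.1. Notations and conventions

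Subalgebras contain the unit, and ucp means unital completely positive. The algebraic tensor product is denoted by $\odot$, and Cuntz subequivalence by $\precsim$. For a finite family $x=(x_s)$ we put
$$\|x\|_r=\Big\|\sum_s x_sx_s^*\Big\|^{1/2},\qquad \|x\|_c=\Big\|\sum_s x_s^*x_s\Big\|^{1/2}.$$
These are the norms of $x$ viewed as a row and as a column.

For $x_s\in B(H)$, the number $\|\sum_s x_s\otimes\bar x_s\|$ is the norm of $X\mapsto\sum_s x_sXx_s^*$ on the Hilbert–Schmidt operators. It does not increase when a ucp map is applied to the $x_s$.

### 2.2. Quasitraces

By a quasitrace we mean a normalized 2-quasitrace. We use the following known facts about a C\*-algebra $C$.

**(Q1)** [BH] The quasitraces on $C$ form a compact convex set for pointwise convergence. Each quasitrace $q$ is norm continuous and extends to all matrix algebras over $C$. The function $d_q(a)=\lim_k q(a^{1/k})$ on positive matrices is additive on direct sums and monotone for $\precsim$. Moreover $d_q(1)=1$, and $q(a)\le d_q(a)$ for $0\le a\le1$.

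**(Q2)** [Cu], [BH], cf. [MR]. $C$ has no quasitrace if and only if $M_{N,2N}(C)$ contains an isometry for some $N$. A simple $C$ has a quasitrace if and only if it is stably finite.

**(Q3)** [Ha, Lemma 2.1] If $C$ has no tracial state, there is a finite family $b$ in $C$ with $\sum_i b_i^*b_i=1$ and $\|b\|_r<1$. Passing to products $b_{i_1}\cdots b_{i_m}$ makes $\|b\|_r$ arbitrarily small.

**(Q4)** [Ha, Sections 3 and 4], [BH]. Let $q$ be an extreme quasitrace on $C$. There are a finite AW\*-factor $M$, with unique quasitrace $\bar q$, and a unital \*-homomorphism $\pi:C\to M$ with $q=\bar q\circ\pi$. Every element of $M$ is the limit of a bounded sequence from $\pi(C)$ in the metric $\bar q((x-y)^*(x-y))^{1/3}$. On bounded sets the algebraic operations are continuous in this metric, and so is $\bar q$ on positive elements.

**(Q5)** [OA1], [Su]. There is a simple stably finite C\*-algebra $B_0$ without tracial states.

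Only the implication (3) ⇒ (4) and its consequences depend on (Q5).

### 2.3. Amenable traces

A tracial state on $A\subset B(H)$ is *amenable* if it extends to a state $\omega$ on $B(H)$ with $\omega(aT)=\omega(Ta)$ for all $a\in A$ and $T\in B(H)$. This does not depend on the faithful representation.

By [BO, Theorem 6.2.7], $A$ has an amenable tracial state if and only if there is a net of ucp maps $\phi:A\to M_k$ with
$$\|\phi(aa')-\phi(a)\phi(a')\|_2\to0\qquad(a,a'\in A),$$
where $\|\cdot\|_2$ refers to the normalized trace. It follows that $A_1\otimes A_2$ has an amenable tracial state if both factors have one.

**Proposition 2.1.** *If $A$ has an amenable tracial state and $B$ has a quasitrace, then $A\otimes B$ has a quasitrace.*

*Proof.* Suppose not. By (Q2) there is a finite sum $x=\sum_j a_j\otimes y_j$, with $a_j\in A$ and $y_j\in M_{N,2N}(B)$, such that $x^*x\ge 3/4$. Choose $\eta>0$ with $\eta\sum_{j,l}\|y_j\|\|y_l\|\le1/4$.

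For a ucp map $\phi:A\to M_k$ put
$$E_{jl}=\phi(a_j^*a_l)-\phi(a_j)^*\phi(a_l),\qquad h=\sum_{j,l}E_{jl}^*E_{jl}.$$
We can choose $\phi$ so that $h$ has normalized trace less than $\eta^2/2$. The spectral projection $Q$ of $h$ for $[0,\eta^2]$ then has rank greater than $k/2$, and $\|E_{jl}Q\|\le\eta$.

Let $X=\sum_j\phi(a_j)\otimes y_j$. Then
$$X^*X=(\phi\otimes\mathrm{id})(x^*x)-\sum_{j,l}E_{jl}\otimes y_j^*y_l,$$
so that $(Q\otimes1)X^*X(Q\otimes1)\ge\frac12\,Q\otimes1$. Thus $2N\operatorname{rank}Q$ copies of $1_B$ are Cuntz subequivalent to $Nk$ copies of $1_B$. This contradicts (Q1). ∎

### 2.4. Matrix models with exact coefficients

Let $L_1,\dots,L_p$ be the creation operators on the full Fock space over $\mathbb C^p$. Thus $L_j^*L_l=\delta_{jl}1$. Put $S_j=L_j+L_j^*$.

Haagerup and Thorbjørnsen [HT2] proved that there are selfadjoint matrices $G_j^{(N)}\in M_N$ with $\|P(G^{(N)})\|\to\|P(S)\|$ for every noncommutative polynomial $P$. Hence $C^*(S)$ embeds in $\prod M_N/\bigoplus M_N$. If $D$ is exact, then tensoring with $D$ preserves the exact sequence defining this quotient. Consequently
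$$\limsup_{N\to\infty}\|P(G^{(N)})\|_{M_N\otimes D}=\|P(S)\|_{C^*(S)\otimes D}\tag{2.1}$$
for every polynomial $P$ with coefficients in $D$. The same holds for coefficients in matrix algebras over $D$.

## 3. A splitting theorem for unitaries

The aim of this section is the following result.

**Theorem 3.1.** *Let $A$ be exact and without amenable tracial states. Let $\mathcal F\subset A$ be finite and $\theta>0$. Then there are unitaries $u_1,\dots,u_n\in A$, a nuclear C\*-algebra $D$ containing $A_0=C^*(\mathcal F,u_1,\dots,u_n)$, and decompositions $u_s=\ell_s+r_s$ in $D$ with*
$$\|\ell\|_r\le\theta\sqrt n,\qquad\|r\|_c\le\theta\sqrt n .$$

We need two lemmas. The first is a standard form of the Følner argument.

### 3.1. A spectral gap

**Lemma 3.2.** *Let $A\subset B(H)$ be generated by a group $\mathcal G$ of unitaries, and suppose that $A$ has no amenable tracial state. For each $\theta>0$ there are $u_1,\dots,u_n\in\mathcal G$, with repetitions allowed, such that $\|\sum_s u_s\otimes\bar u_s\|\le\theta n$.*

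*Proof.* Suppose that $\|\sum_{u\in F}u\otimes\bar u\|=|F|$ for every finite $F\subset\mathcal G$ containing $1$. By uniform convexity of Hilbert space there is a net of Hilbert–Schmidt unit vectors $X$ with $\|uXu^*-X\|_{HS}\to0$ for each $u\in\mathcal G$.

The states $\omega_X(T)=\operatorname{Tr}(X^*TX)$ satisfy
$$|\omega_X(u^*Tu)-\omega_X(T)|\le2\|T\|\,\|uXu^*-X\|_{HS}.$$
A weak\* cluster point therefore restricts to an amenable tracial state on $A$, a contradiction.

Hence $\|\sum_{u\in F}u\otimes\bar u\|=\lambda|F|$ for some $F$ and some $\lambda<1$. List all $|F|^m$ products of $m$ elements of $F$, where $\lambda^m\le\theta$. ∎

### 3.2. Splitting matrices

The next inequality is contained in Pisier's work on interpolation between row and column norms [Pi]. We give a direct proof. Its separation step is the convexity argument used by Kaad and Lesch in the proof of [KL, Theorem 3.1].

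**Lemma 3.3.** *Let $x_1,\dots,x_n\in M_k$ and $\rho=\|\sum_s x_s\otimes\bar x_s\|$. There are decompositions $x_s=\ell_s+r_s$ in $M_k$ with $\|\ell\|_r^2\le\rho$ and $\|r\|_c^2\le\rho$.*

*Proof.* Let $K$ be the set of pairs $(P,Q)$ of selfadjoint matrices such that
$$P\ge\sum_s\ell_s\ell_s^*,\qquad Q\ge\sum_s r_s^*r_s$$
for some decompositions $x_s=\ell_s+r_s$. This set is closed. It is convex, because $y\mapsto yy^*$ and $y\mapsto y^*y$ are convex for the operator order. It is also stable under adding positive pairs.

If $(\rho1,\rho1)\notin K$, the Hahn–Banach theorem gives matrices $a,b\ge0$ with
$$\operatorname{Tr}(aP)+\operatorname{Tr}(bQ)>\rho\,(\operatorname{Tr}a+\operatorname{Tr}b)\qquad\text{for all }(P,Q)\in K.\tag{3.1}$$

Write each $x_s$ as a matrix $(x_{s,jl})$, using an eigenbasis of $a$ for the rows and an eigenbasis of $b$ for the columns. Denote the eigenvalues by $\alpha_j$ and $\beta_l$. Let $\ell_s$ consist of the entries with $\alpha_j\le\beta_l$, and let $r_s$ consist of the others. Then
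$$\begin{aligned}\operatorname{Tr}\Big(a\sum_s\ell_s\ell_s^*\Big)+\operatorname{Tr}\Big(b\sum_s r_s^*r_s\Big)&=\sum_{s,j,l}\min(\alpha_j,\beta_l)\,|x_{s,jl}|^2\\&\le\sum_s\operatorname{Tr}\big(a^{1/2}x_sb^{1/2}x_s^*\big)\\&\le\rho\,(\operatorname{Tr}a\cdot\operatorname{Tr}b)^{1/2}.\end{aligned}$$
This contradicts (3.1). ∎

### 3.3. Proof of Theorem 3.1

By Lemma 3.2 choose unitaries $u_s\in A$ with $\|\sum_s u_s\otimes\bar u_s\|\le\theta^2n/4$. The algebra $A_0$ is separable and exact, so by Kirchberg's theorem [KP] it embeds unitally in $D=\mathcal O_2$.

Since $D$ is nuclear, there are ucp maps $\alpha:D\to M_k$ and $\beta:M_k\to D$ with $\|\beta\alpha(u_s)-u_s\|\le\theta/2$ for all $s$. Lemma 3.3 gives $\alpha(u_s)=\ell_s'+r_s'$, where $\|\ell'\|_r$ and $\|r'\|_c$ are at most $\theta\sqrt n/2$. Put
$$\ell_s=\beta(\ell_s'),\qquad r_s=u_s-\ell_s=\beta(r_s')+\big(u_s-\beta\alpha(u_s)\big).$$
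By the Schwarz inequality, $\beta$ increases neither row nor column norms. The required bounds follow. ∎

## 4. Creation systems

**Definition 4.1.** Let $d\in\mathbb N$ and $0<\varepsilon<1$. A *$(d,\varepsilon)$-creation system* for $A$ consists of a C\*-subalgebra $A_0\subset A$, a C\*-algebra $D\supset A_0$, and elements $c_1,\dots,c_d\in M_N\otimes A_0$ with decompositions $c_i=V_i+W_i$ in $M_N\otimes D$ such that
$$\big\|[V_i^*V_j]_{i,j=1}^d-1\big\|\le\varepsilon,\qquad\|W\|_c^2\le1+\varepsilon .$$

The model is $c_i=S_i$, $V_i=L_i$, $W_i=L_i^*$. Note that $D$ may be represented on a Hilbert space and tensored with any $B$ without affecting the two inequalities.

**Theorem 4.2.** *Let $A$ be exact and without amenable tracial states. For all $d$, $\varepsilon$ and every finite $\mathcal F\subset A$ there is a $(d,\varepsilon)$-creation system with $\mathcal F\subset A_0$. It can be chosen together with a completely positive map $\Psi:D\to D$ such that $\|\Psi(1)\|\le1+\varepsilon$ and*
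$$\big\|W_i(1\otimes a)W_j^*-\delta_{ij}\,1\otimes\Psi(a)\big\|\le\varepsilon\qquad(a\in\mathcal F,\ 1\le i,j\le d).\tag{4.1}$$

*Proof.* Choose $\theta>0$ such that $\eta=(1+\sqrt d)\,\theta$ satisfies $(1+\eta)^2<1+\varepsilon$, and such that $(2\theta+3\theta^2)\|a\|<\varepsilon$ for all $a\in\mathcal F$. Take $u_s,\ell_s,r_s$ and $D$ from Theorem 3.1.

The family $n^{-1/2}(u_s)$ is an isometry as a column and a coisometry as a row. Hence the column $n^{-1/2}(\ell_s)$ is within $\theta$ of an isometry, and $n^{-1/2}\|r\|_r\le1+\theta$. Put
$$\Psi(a)=\frac1n\sum_s r_sar_s^* .$$
Then $\|\Psi(1)\|\le(1+\theta)^2\le1+\varepsilon$.

*Estimates on Fock space.* Take $dn$ creation operators $L_{is}$, and define
$$V_i=n^{-1/2}\sum_s S_{is}\otimes\ell_s,\qquad W_i=n^{-1/2}\sum_s S_{is}\otimes r_s .\tag{4.2}$$
Write $V_i=V_i'+V_i''$ and $W_i=W_i'+W_i''$, where one prime denotes the terms with $L_{is}$ and two primes the terms with $L_{is}^*$. The relations $L_{is}^*L_{jt}=\delta_{ij}\delta_{st}$ give
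$$V_i'^{\,*}V_j'=\delta_{ij}\,1\otimes\frac1n\sum_s\ell_s^*\ell_s,\qquad V_i''V_i''^{\,*}=1\otimes\frac1n\sum_s\ell_s\ell_s^*\le\theta^2,$$
$$W_i'^{\,*}W_i'=1\otimes\frac1n\sum_s r_s^*r_s\le\theta^2,\qquad W_i''(1\otimes a)W_j''^{\,*}=\delta_{ij}\,1\otimes\Psi(a).$$

By the first line, the row $V=(V_1,\dots,V_d)$ satisfies
$$(1-\eta)\|\xi\|\le\|V\xi\|\le(1+\eta)\|\xi\|.$$
Therefore $\|V^*V-1\|<\varepsilon$.

By the second line, $\|W'\|_c\le\sqrt d\,\theta$, and $\|W''\|_c^2=\|[W_i''W_j''^{\,*}]\|\le(1+\theta)^2$. Therefore $\|W\|_c^2<1+\varepsilon$. The second line also shows that the left side of (4.1) is at most $(2\theta+3\theta^2)\|a\|<\varepsilon$.

*Passage to matrices.* We have obtained finitely many strict upper bounds for norms of polynomials in the $S_{is}$, with coefficients in matrix algebras over the nuclear algebra $D$. By (2.1) they remain true for large $N$ when $S_{is}$ is replaced by $G_{is}^{(N)}$ in (4.2). After this replacement,
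$$c_i=V_i+W_i=n^{-1/2}\sum_s G_{is}^{(N)}\otimes u_s$$
belongs to $M_N\otimes A_0$. ∎

**Remark 4.3.** Conversely, if $A$ has an amenable tracial state, then every $(d,\varepsilon)$-creation system satisfies $d(1-\varepsilon)\le9(1+\varepsilon)$. Indeed, there is then a state $\omega$ on $M_N\otimes D$ which is central for $M_N\otimes A_0$. Put $\sigma^2=\sum_i\omega(c_i^*c_i)=\sum_i\omega(c_ic_i^*)$. The Cauchy–Schwarz inequality gives
$$\sigma^2=\sum_i\omega(V_ic_i^*)+\sum_i\omega(c_i^*W_i)\le2\sqrt{1+\varepsilon}\,\sigma,$$
while $V_i=c_i-W_i$ gives $\sqrt{d(1-\varepsilon)}\le\sigma+\sqrt{1+\varepsilon}$.

## 5. Linearity of quasitraces

The following lemma is the only place where creation systems are used. It is a finite version of Haagerup's construction of a nonunitary isometry from a semicircular system. We suppress tensor factors equal to $1$.

**Lemma 5.1.** *Let $(c_{it})$, $1\le i\le d$, $t=1,2$, be a $(2d,\frac12)$-creation system for $A$. Let $z_1,\dots,z_d\in A_0\otimes B$ and $\beta=\sum_i z_i^*z_i$. Suppose that*
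$$\Big\|\sum_i W_{it}z_i\Big\|\le\frac18\qquad(t=1,2).\tag{5.1}$$
*Then $d_q\big((\beta-\frac12)_+\big)\le\frac12$ for every quasitrace $q$ on $A\otimes B$.*

*Proof.* Put $x_t=\sum_i c_{it}z_i$ and $x=(x_1,x_2)\in M_{N,2N}(A_0\otimes B)$. Represent $D\otimes B$ faithfully. For $\xi=(\xi_1,\xi_2)$ we have
$$x\xi=\sum_{i,t}V_{it}z_i\xi_t+\sum_t\Big(\sum_i W_{it}z_i\Big)\xi_t .$$
The row $(V_{it})$ is bounded below by $2^{-1/2}$. Together with (5.1) this gives
$$\|x\xi\|\ge2^{-1/2}\|\beta^{1/2}\xi\|-\tfrac{\sqrt2}{8}\|\xi\|.$$

Let $e=1_{2N}\otimes(\beta-\frac12)_+$. On the range of $e$ we have $\|\beta^{1/2}\xi\|\ge2^{-1/2}\|\xi\|$, and hence $\|x\xi\|\ge\|\xi\|/4$. Thus $e^2\le16\,ex^*xe$. This inequality holds in the matrices over $A_0\otimes B$, hence in those over $A\otimes B$.

The element $ex^*xe$ is Cuntz equivalent to $xe^2x^*\in M_N(A\otimes B)$. By (Q1), $2N\,d_q\big((\beta-\frac12)_+\big)\le N$. ∎

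### 5.1. Proof of Theorem 1.1

**(2) ⇒ (3).** A tracial state on $A\otimes B$ restricts to one on $B$.

**(3) ⇒ (4).** Take the algebra $B_0$ from (Q5).

**(4) ⇒ (1).** This is Proposition 2.1.

**(1) ⇒ (2).** Put $C=A\otimes B$. By (Q1) and the Krein–Milman theorem it suffices to show that each extreme quasitrace $q$ on $C$ is linear. Take $M,\bar q,\pi$ as in (Q4). If $M$ has a tracial state, then this state equals $\bar q$ by uniqueness, and we are done. We assume that $M$ has none and derive a contradiction.

*Choice of a family in $C$.* This step follows Haagerup. By (Q3) there are $m_1,\dots,m_d\in M$ with $\sum_i m_i^*m_i=1$ and $\|m\|_r^2\le\lambda:=1/200$. Choose bounded sequences $y_i^{(k)}\in C$ with $\pi(y_i^{(k)})\to m_i$. Put
$$\gamma_k=\sum_i y_i^{(k)}y_i^{(k)*},\qquad z_i^{(k)}=f(\gamma_k)\,y_i^{(k)},\qquad f(s)=\max(1,s/\lambda)^{-1/2}.$$
Then $\|z^{(k)}\|_r^2\le\lambda$. By polynomial approximation, continuous functional calculus is continuous on bounded sets of selfadjoint elements for the metric in (Q4). Since $f(\sum_i m_im_i^*)=1$, it follows that $\pi(z_i^{(k)})\to m_i$.

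Let $g:[0,\infty)\to[0,1]$ be continuous, with $g=0$ on $[0,\frac12]$ and $g(1)=1$. Then
$$q\Big(g\Big(\sum_i z_i^{(k)*}z_i^{(k)}\Big)\Big)\longrightarrow1 .$$
Fix a large $k$ and perturb slightly in norm. We obtain $z_1,\dots,z_d\in A\odot B$ such that, with $\beta=\sum_i z_i^*z_i$,
$$\|z\|_r^2\le\frac1{100},\qquad d_q\big((\beta-\tfrac12)_+\big)\ge q(g(\beta))>\frac12 .\tag{5.2}$$

*Choice of a creation system.* Write $z_i=\sum_k a_k\otimes b_{ik}$ as finite sums, and put $\Lambda=\big(\sum_{i,k}\|b_{ik}\|\big)^2$. Choose $0<\varepsilon\le\frac12$ with
$$\frac{1+\varepsilon}{100}+\varepsilon\Lambda\le\frac1{64}.$$
Apply Theorem 4.2 with $2d$ in place of $d$ and with $\mathcal F=\{a_k,\ a_ka_l^*\}_{k,l}$. Index the resulting system by pairs $(i,t)$. For $Y_t=\sum_i W_{it}z_i$ we have
$$Y_tY_t^*=\sum_{i,j,k,l}\big(W_{it}\,a_ka_l^*\,W_{jt}^*\big)\otimes b_{ik}b_{jl}^* .$$
By (4.1) this differs in norm by at most $\varepsilon\Lambda$ from
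$$1\otimes\sum_{i,k,l}\Psi(a_ka_l^*)\otimes b_{ik}b_{il}^*=1\otimes(\Psi\otimes\mathrm{id})\Big(\sum_i z_iz_i^*\Big).$$
Since $\Psi$ is completely positive, the last element has norm at most $(1+\varepsilon)/100$. Hence $\|Y_t\|\le1/8$, and Lemma 5.1 contradicts (5.2). ∎

### 5.2. Application: simple C\*-algebras

*Proof of Corollary 1.3.* A minimal tensor product of simple C\*-algebras is simple, by Takesaki's theorem. So by (Q2) it is stably finite exactly when it has a quasitrace.

If $A$ has an amenable tracial state, Proposition 2.1 shows that $A\otimes B$ is stably finite for every simple stably finite $B$. If $A$ has none, then $A\otimes B_0$ is not stably finite by Theorem 1.1. This proves (a).

For (b), suppose first that $A$ has an amenable tracial state. Then $A\otimes B_0$ is stably finite, and hence not purely infinite.

Now suppose that $A=A_1\otimes A_2$ has none. By Section 2.3 one of the factors, say $A_1$, has none. It is simple and exact, so $A_1\otimes B$ is simple and not stably finite whenever $B$ is simple and has no tracial state. Kirchberg's theorem [Ro, Theorem 4.1.10] says that the tensor product of such an algebra with a simple algebra not of type I is purely infinite. We apply it to $(A_1\otimes B)\otimes A_2$. ∎

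## 6. Groups and monomial algebras

Call $A\subset B(\ell^2(\Omega))$ *monomial* if it is generated by a group of unitaries of the form
$$u\delta_x=\zeta(x)\,\delta_{\sigma(x)},$$
where $\sigma$ is a permutation of $\Omega$ and $|\zeta(x)|=1$. Reduced group C\*-algebras, their twisted versions, and the algebras of quasi-regular representations are examples. They need not be exact, so (2.1) is not available.

We replace it by a sparse orientation of a graph and the restricted isometry property of Gaussian vectors [CT]. Sparse decompositions of this kind go back to the theory of Littlewood functions on groups; see [BF]. We recall a similar combination of sparse decompositions with random rank-one operators from OpenAI's work on Dixmier's problem [OA2], and claim no priority for that device.

**Theorem 6.1.** *A monomial C\*-algebra without amenable tracial states has $(d,\varepsilon)$-creation systems for all $d$ and $\varepsilon$.*

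*Proof.* Choose $0<\eta<1$ with
$$(1+\eta)^4\le1+\varepsilon,\qquad(1-\eta)^2\big((1-\eta)^2-\eta^2(1+\eta)^2\big)\ge1-\varepsilon .$$
Then choose $0<\theta<1$ with $d\theta<\eta^4/16$ and $\theta\log(e/\theta)<\eta^4/32$.

By Lemma 3.2 there are monomial unitaries $u_s\delta_x=\zeta_s(x)\delta_{\sigma_s(x)}$, $1\le s\le n$, with $\|\sum_s u_s\otimes\bar u_s\|\le\theta n$. Repeating the list, we may take $n$ as large as we wish. Put
$$m=\lceil\theta n\rceil,\qquad N=\lfloor\eta^2n/4\rfloor,\qquad\kappa=\sqrt{N/n}\le\eta/2 .$$

*The orientation.* Regard a pair $(s,x)$ as an edge with source $x$ and target $\sigma_s(x)$. For finite $X,Y\subset\Omega$, the number of edges from $X$ to $Y$ is
$$\operatorname{Tr}\Big(1_Y\sum_s u_s1_Xu_s^*\Big)\le\theta n\sqrt{|X||Y|}\le m(|X|+|Y|).$$
Give each point $m$ places as a source and $m$ further places as a target. Hall's theorem for families of finite sets assigns to each edge its own place, either at its source or at its target.

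We obtain a partition of the edges into sets $\mathcal L$ and $\mathcal R$. Each point is the target of at most $m$ edges in $\mathcal L$, and the source of at most $m$ edges in $\mathcal R$.

*The vectors.* For large $n$ there are vectors $v_{is}\in\mathbb R^N$, $1\le i\le d$, $1\le s\le n$, with the following two properties.

(a) If $T\subset\{1,\dots,n\}$ and $|T|\le m$, the matrix with columns $v_{is}$ ($i\le d$, $s\in T$) has all singular values in $[1-\eta,1+\eta]$.

(b) For each $i$ and each $w\in\mathbb C^N$,
$$(1-\eta)^2\|w\|^2\le\kappa^2\sum_s|\langle v_{is},w\rangle|^2\le(1+\eta)^2\|w\|^2 .$$

To see this, take independent centred Gaussian coordinates of variance $1/N$. The singular values of a standard Gaussian $p\times p'$ matrix, $p\ge p'$, lie within $\sqrt{p'}+t$ of $\sqrt p$ with probability at least $1-2e^{-t^2/2}$ [DS, Theorem II.13].

For large $n$ we have $dm\le\eta^2N/4$. Taking $t=\eta\sqrt N/2$ and summing over the sets $T$ of size $m$, we find that (a) fails with probability at most $2(en/m)^me^{-\eta^2N/8}$. Taking $t=\eta\sqrt n/2$, we find that (b) fails with probability at most $2de^{-\eta^2n/8}$. Both bounds tend to zero by the choice of $\theta$.

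*The system.* Let $p_s$ be the projection onto the span of those $\delta_x$ with $(s,x)\in\mathcal L$. Take $A_0=A$ and $D=B(\ell^2(\Omega))$, and put
$$c_i=\kappa\sum_s v_{is}v_{is}^*\otimes u_s,\qquad V_i=\kappa\sum_s v_{is}v_{is}^*\otimes u_sp_s,\qquad W_i=c_i-V_i .$$

For $\xi_1,\dots,\xi_d\in\ell^2(\Omega,\mathbb C^N)$ we have
$$\Big(\sum_i V_i\xi_i\Big)(y)=\kappa\sum_{\substack{(s,x)\in\mathcal L\\ \sigma_s(x)=y}}\ \sum_i\zeta_s(x)\,\langle v_{is},\xi_i(x)\rangle\,v_{is}.$$
At most $m$ edges occur here, and their labels $s$ are distinct. By (a), $\|\sum_i V_i\xi_i\|^2$ therefore lies between $(1-\eta)^2$ and $(1+\eta)^2$ times
$$\kappa^2\sum_{i,x}\ \sum_{s:\,(s,x)\in\mathcal L}|\langle v_{is},\xi_i(x)\rangle|^2 .$$
For fixed $i$ and $x$, the sum over all $s$ is controlled by (b). At most $m$ labels are omitted, and by (a) they contribute at most $\kappa^2(1+\eta)^2\|\xi_i(x)\|^2$. The choice of $\eta$ now gives $\|[V_i^*V_j]-1\|\le\varepsilon$.

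Finally, (b) shows that the matrix with columns $\kappa v_{is}$ ($s\le n$) has norm at most $1+\eta$ for each $i$. Using this at each target, and then (a) at each source, we get
$$\sum_i\|W_i\xi\|^2\le(1+\eta)^2\sum_x\ \sum_{s:\,(s,x)\in\mathcal R}\ \sum_i|\langle v_{is},\xi(x)\rangle|^2\le(1+\eta)^4\|\xi\|^2 .$$
Hence $\|W\|_c^2\le1+\varepsilon$. ∎

**Theorem 6.2.** *For a monomial C\*-algebra $A$, the statements* (1), (3) *and* (4) *of Theorem 1.1 are equivalent.*

*Proof.* The proofs of (3) ⇒ (4) ⇒ (1) did not use exactness. Assume (1), and let $B$ have no tracial state. By (Q3) choose $b_1,\dots,b_d\in B$ with $\sum_i b_i^*b_i=1$ and $\|b\|_r\le1/10$. By Theorem 6.1 choose a $(2d,\frac12)$-creation system.

The elements $z_i=1\otimes b_i$ commute with the $W_{it}$, so that
$$\Big\|\sum_i W_{it}z_i\Big\|\le\|b\|_r\|W\|_c\le\frac1{10}\sqrt{\frac32}<\frac18 .$$
Here $\beta=1$. If $q$ were a quasitrace on $A\otimes B$, Lemma 5.1 would give $1=d_q(\frac12\cdot1)\le\frac12$. ∎

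*Proof of Theorem 1.2.* The algebra $C^*_r(\Gamma)\subset B(\ell^2(\Gamma))$ is monomial. A state on $B(\ell^2(\Gamma))$ which is central for $C^*_r(\Gamma)$ restricts to an invariant mean on $\ell^\infty(\Gamma)$. Conversely, an invariant mean composed with the diagonal expectation is such a state. Thus $C^*_r(\Gamma)$ has an amenable tracial state exactly when $\Gamma$ is amenable, and Theorem 6.2 applies. ∎
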